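\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,mathabx}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sect}[1]{\bigskip\begin{center}{\sc #1}\end{center}}
\newcommand{\head}[1]{\par\medskip{\sc #1.}\ }
\newcommand{\pf}{\par\medskip{\it Proof.}\ }
\newcommand{\done}{\hfill$\blacksquare$\par\medskip}

\begin{document}
\begin{center}
{\bf RATES OF CONVERGENCE IN THE DECOMPOSITIONS\\ OF THE FREE ADDITIVE CONVOLUTION}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The free additive convolution $\mu\boxplus\nu$ is a limit of approximants built from $m$ alternating orthogonal convolutions. We determine how fast they converge. For arbitrary probability measures, the error in the L\'evy distance is at most an absolute constant times
$m^{-1}\big(1+\int\min\{m,\log(1+|u|)\}\,(\mu+\nu)(du)\big)$.
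The order $1/m$ and the logarithmic dependence on the size of the supports are optimal, and no rate is common to all measures. Among measures with finite fourth moments, the order $1/m$ occurs exactly when both are supported on two points. Otherwise the error is $O((\log m/m)^{3/2})$, and it is $O(m^{-2})$ unless an atom of $\mu$ and an atom of $\nu$ have total mass one. The exponents $3/2$ and $2$ cannot be improved.
\end{abstract}

\sect{1. Introduction}

The distribution of a sum of two free self-adjoint random variables is determined by their own distributions $\mu$ and $\nu$. It is the {\it free additive convolution} $\mu\boxplus\nu$, defined by Voiculescu [17] for compact supports and extended in [15] and [7] to the class ${\cal M}$ of all Borel probability measures on $\R$. Closed formulas for it are rare, so one would like to approximate it by measures whose transforms are explicit.

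For $z$ in the upper half-plane $\C^+$, put
\[
G_\mu(z)=\int\frac{\mu(du)}{z-u},\qquad F_\mu(z)=\frac1{G_\mu(z)},\qquad K_\mu(z)=z-F_\mu(z).
\]
The monotone, boolean and orthogonal convolutions are given by
\[
F_{\mu\vartriangleright\nu}=F_\mu\circ F_\nu,\qquad
K_{\mu\uplus\nu}=K_\mu+K_\nu,\qquad
K_{\mu\vdash\nu}=K_\mu\circ F_\nu .
\]
The last one is due to Lenczewski [14]. Setting $\mu\vdash_1\nu=\mu\vdash\nu$ and $\mu\vdash_m\nu=\mu\vdash(\nu\vdash_{m-1}\mu)$, he proved for compactly supported measures [14, Theorems 8.4 and 9.3] that
\begin{gather}
\mu\boxright\nu=\lim_{m\to\infty}\mu\vdash_m\nu,\tag{1.1}\\
\mu\boxplus\nu=\lim_{m\to\infty}\mu\vartriangleright(\nu\vdash_m\mu)
=\lim_{m\to\infty}(\mu\vdash_m\nu)\uplus(\nu\vdash_m\mu)\tag{1.2}
\end{gather}
in the weak topology. Here $\mu\boxright\nu$ is the {\it s-free convolution}, the measure attached to one of the subordination functions of Voiculescu [18] and Biane [9]. Throughout, $\rho=\mu\boxplus\nu$, and $\rho_m$ stands for either of the two $m$-th approximants in (1.2).

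The assumption of compact support has since been removed. Belinschi and Bercovici [5] obtained the subordination functions of arbitrary measures as Denjoy--Wolff points, which yields (1.1)--(1.2) on all of ${\cal M}$. An operator-valued form of their iteration is given in [6]. The decompositions were extended to convolutions indexed by trees by Jekel and Liu [12], and then to unbounded supports by Davis, Jekel and Wang [11].

These results do not say how far $\rho_m$ is from $\rho$. For measures on $[-M,M]$ something can be read off from [14, Lemma 8.3]. The number of matching moments is proportional to $m$, so Jackson's theorem bounds the Wasserstein distance by $CM/m$ (see [13, Proposition 1]). This argument needs bounded supports. Moreover, matching moments alone cannot give an order better than $1/m$, as Gaussian quadrature shows.

We find the optimal rates in the L\'evy distance $d_L$. Our main result (Theorem 4.3) is that, for all $\mu,\nu\in{\cal M}$ and all $m$,
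\begin{equation}
d_L(\rho_m,\mu\boxplus\nu)\le \frac{C}{m}\Big(1+\int\min\{m,\log(1+|u|)\}\,(\mu+\nu)(du)\Big),\tag{1.3}
\end{equation}
where $C$ is an absolute constant. The same bound holds in (1.1). The right-hand side always tends to zero, and it is $O(1/m)$ if the measures have finite logarithmic moments. The estimate is sharp: for $M\ge1$, the largest error over measures on $[-M,M]$ is, up to absolute constants,
\[
\min\{1,\ \log(2+M)/m\}.
\]
Without a condition on the tails, the convergence can be arbitrarily slow.

For most pairs of measures with light tails the convergence is much faster. Suppose that $\mu$ and $\nu$ have finite fourth moments and that neither is a point mass. If both are supported on two points, the error is exactly of order $1/m$. In every other case (Theorem 6.1),
\begin{equation}
d_L(\rho_m,\mu\boxplus\nu)=O\big((\log m/m)^{3/2}\big),\tag{1.4}
\end{equation}
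and if in addition $\mu(\{a\})+\nu(\{b\})\ne1$ for all $a,b\in\R$, then
\begin{equation}
d_L(\rho_m,\mu\boxplus\nu)=O(m^{-2}).\tag{1.5}
\end{equation}
Both exponents are optimal, already for measures with three atoms.

The proofs use no comparison of moments. We show that the number of iterations needed at a point $z$ is bounded by an integral, along a path from a distant point to $z$, which involves only the derivative of the iterated map at its fixed point. We then choose paths which reach the real line where little mass is concentrated, and apply an inversion inequality of Pleijel [16]. Moving towards the real line in small steps is a familiar device in proofs of local laws. It was used for free convolutions by Bao, Erd\H{o}s and Schnelli [2], whose stability theorem in the bulk also singles out pairs of two-point measures. Here we need estimates which remain valid at edges, cusps, atoms and infinity.

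Section 2 collects the notation and the facts that we quote. The estimate along paths is proved in Section 3, and (1.3) is deduced from it in Section 4. Section 5 contains finer bounds on the derivative at the fixed point, which give (1.4) and (1.5) in Section 6. The lower bounds are in Section 7.

\sect{2. Preliminaries}

Points of $\C^+$ are written $z=x+iy$. The letters $C,c$ denote positive constants which may change from line to line. They are absolute in Sections 3 and 4, and may depend on $\mu,\nu$ in Sections 5 and 6.

For $\chi\in{\cal M}$, let $H_\chi(x)=\chi((-\infty,x])$. The {\it L\'evy distance} $d_L(\chi,\chi')$ is the infimum of those $\eta>0$ for which
\[
H_\chi(x)\le H_{\chi'}(x+\eta)+\eta\quad\text{and}\quad H_{\chi'}(x)\le H_\chi(x+\eta)+\eta\qquad(x\in\R).
\]
It metrizes weak convergence. If $d_L(\chi,\chi')<\eta$, then
\begin{equation}
\chi([a,b])\le\chi'([a-\eta,b+\eta])+2\eta.\tag{2.1}
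\end{equation}
The {\it Kolmogorov distance} $d_K=\sup|H_\chi-H_{\chi'}|$ satisfies $d_L\le d_K$. If one of the measures has a density $f$, then also $d_K\le(1+\|f\|_\infty)d_L$.

We shall use the functions
\begin{align}
t_\chi(z)&=y\,|\im G_\chi(z)|=\int\frac{y^2}{(u-x)^2+y^2}\,\chi(du),\notag\\
A_\chi(z)&=\frac1\pi\int\arg(z-u)\,\chi(du)=\frac1\pi\int_x^\infty|\im G_\chi(s+iy)|\,ds.\tag{2.2}
\end{align}
Note that $\pi A_\chi$ is the imaginary part of a primitive of $G_\chi$, and that
\begin{equation}
\tfrac12\chi([x-y,x+y])\le t_\chi(z)\le y/\im F_\chi(z)\le1.\tag{2.3}
\end{equation}
The next lemma is a form of Pleijel's inequality [16].

\head{Lemma 2.1}{\it For $\chi\in{\cal M}$ and $z\in\C^+$,}
\[
\Big|H_\chi(x)-1+A_\chi(z)-\frac y\pi\re G_\chi(z)\Big|\le t_\chi(z).
\]
\pf It is enough to take $\chi=\delta_u$. Let $\phi=\arg(z-u)$ if $u\le x$, and $\phi=\pi-\arg(z-u)$ otherwise. Then $\phi\le\pi/2$, and the left-hand side equals
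$\frac1\pi(\phi-\sin\phi\cos\phi)=\frac2\pi\int_0^\phi\sin^2 s\,ds\le\sin^2\phi=t_\chi(z)$.
\done

Put $\mu_1=\mu$, $\mu_2=\nu$, $h_j=-K_{\mu_j}$, and $\bar1=2$, $\bar2=1$. By [5] (see also [10]), there are holomorphic maps $\omega_1,\omega_2:\C^+\to\C^+$ such that
\begin{equation}
\omega_{\bar j}=z+h_j(\omega_j),\qquad F_\rho=F_{\mu_j}(\omega_j)=\omega_1+\omega_2-z\qquad(j=1,2).\tag{2.4}
\end{equation}
Moreover, the iterates of $w\mapsto z+h_{\bar j}(z+h_j(w))$ converge to $\omega_j(z)$ from every point of $\C^+$. The s-free convolution is defined by $F_{\mu\boxright\nu}=\omega_2$. Let
\[
w_{j,0}(z)=z,\qquad w_{\bar j,n+1}(z)=z+h_j(w_{j,n}(z)).
\]
Then $w_{2,m+1}=F_{\mu\vdash_m\nu}$, $w_{1,m+1}=F_{\nu\vdash_m\mu}$, and
\begin{equation}
F_{\rho_m}=z+h_1(w_{1,k})+h_2(w_{2,m})=w_{1,m+1}+h_1(w_{1,k}),\tag{2.5}
\end{equation}
where $k=m+1$ for the monotone approximant and $k=m$ for the boolean one. From now on, $(\tau_m,\tau)$ denotes either $(\rho_m,\rho)$ or $(\mu\vdash_m\nu,\ \mu\boxright\nu)$.

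If $\mu$ or $\nu$ is a point mass, then $w_{j,n}=\omega_j$ for $n\ge2$, so $\tau_m=\tau$ for $m\ge2$. We therefore assume that neither is a point mass. Each $h_j$ then maps $\C^+$ into $\C^+$.

Three further facts are needed only in Section 7. The operation $\boxplus$ is weakly continuous [7]. The measure $\rho$ has a nonzero absolutely continuous part [3, Theorem 4.1]. Finally, $\rho(\{a+b\})=\mu(\{a\})+\nu(\{b\})-1$ whenever this number is positive [8, Theorem 7.4].

Let $d$ be the hyperbolic distance on $\C^+$, with length element $|dz|/y$. Holomorphic self-maps of $\C^+$ do not increase $d$ (the Schwarz--Pick lemma). Since $|\log\im w-\log\im w'|\le d(w,w')$, it follows that
\begin{equation}
t_\chi(z')\le e^{2d(z,z')}t_\chi(z).\tag{2.6}
\end{equation}
The formula $2\sinh(d(w,w')/2)=|w-w'|/\sqrt{\im w\,\im w'}$ and the Cauchy--Schwarz inequality give
\begin{equation}
d(w+\zeta,w'+\zeta')\le\max\{d(w,w'),d(\zeta,\zeta')\}.\tag{2.7}
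\end{equation}
We measure the error of the iteration by
\[
D_n(z)=\max_{j=1,2}d\big(w_{j,n}(z),\omega_j(z)\big).
\]

\head{Lemma 2.2}{\it We have $D_{n+1}\le D_n$ and $|D_n(z)-D_n(z')|\le2d(z,z')$. If $D_m(z)\le1$, then}
\begin{equation}
y\,|G_{\tau_m}(z)-G_\tau(z)|\le2D_m(z)\,t_\tau(z).\tag{2.8}
\end{equation}
\pf The first two assertions follow from the Schwarz--Pick lemma, applied to $w\mapsto z+h_j(w)$ and to $w_{j,n},\omega_j$, respectively. By (2.5) and (2.7),
$d(-G_{\tau_m},-G_\tau)=d(F_{\tau_m},F_\tau)\le D_m$. Finally, $d(w,w')\le r\le1$ implies $|w-w'|\le(e^r-1)\im w'\le2r\im w'$.
\done

\sect{3. Propagation along paths}

The derivative of $w\mapsto z+h_{\bar j}(z+h_j(w))$ at its fixed point does not depend on $j$. We call it the {\it multiplier} and write
\[
\lambda(z)=h_1'(\omega_1(z))\,h_2'(\omega_2(z)),\qquad\kappa(z)=1-|\lambda(z)|.
\]
Suppressing the argument $z$, put
\[
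v_j=\im\omega_j,\qquad v=\min\{v_1,v_2\},\qquad\theta=\frac yv,\qquad
J_j=\frac{\im h_j(\omega_j)}{v_j}=\frac{v_{\bar j}-y}{v_j}.
\]
The Schwarz--Pick lemma gives $|h_j'(\omega_j)|\le J_j$. Also $J_1J_2=(1-y/v_1)(1-y/v_2)\le1-\theta$ and $\im F_\tau\ge v$. Hence, using (2.3),
\begin{equation}
\kappa\ge\theta\ge t_\tau,\qquad
\kappa\ge\frac12\Big(1-\frac{|h_j'(\omega_j)|^2}{J_j^2}\Big)\quad(j=1,2).\tag{3.1}
\end{equation}
In particular, $\lambda$ maps $\C^+$ into the unit disc. Therefore $y|\lambda'|\le(1-|\lambda|^2)/2\le\kappa$, which gives
\begin{equation}
\kappa(z')\le e^{d(z,z')}\kappa(z).\tag{3.2}
\end{equation}

\head{Definition 3.1}The {\it cost} of a polygonal path $\gamma$ in $\C^+$ with initial point $z_0$ is
\[
T(\gamma)=\frac1{\kappa(z_0)}+\int_\gamma\frac{|dz|}{y\,\kappa(z)}.
\]
The path is allowed to consist of the single point $z_0$.

\head{Proposition 3.1}{\it There are absolute constants $C_0,c_0>0$ with the following property. If $D_0(z_0)\le1$ and $m\ge C_0T(\gamma)$, then
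\begin{equation}
D_m(z)\le e^{-c_0m\kappa(z)}\qquad(z\in\gamma).\tag{3.3}
\end{equation}
If moreover $x'+iy'$ is the endpoint of $\gamma$, then}
\begin{equation}
|H_{\tau_m}(x')-H_\tau(x')|\le|A_{\tau_m}(z_0)-A_\tau(z_0)|+5t_\tau(x'+iy')
+\int_\gamma t_\tau\,e^{-c_0m\kappa}\,\frac{|dz|}y.\tag{3.4}
\end{equation}
\pf Fix $z$ and $j$, and map $\C^+$ conformally onto the unit disc so that $\omega_j(z)$ goes to $0$. The map which takes $w_{j,n}$ to $w_{j,n+2}$ becomes $\zeta\mapsto\zeta g(\zeta)$, where $|g|<1$ and $|g(0)|=|\lambda|$. By the Schwarz--Pick lemma,
\[
|g(\zeta)|\le\frac{|\lambda|+|\zeta|}{1+|\lambda||\zeta|}\le1-\frac{\kappa}2(1-|\zeta|).
\]
The distance from $0$ to $\zeta$ is a convex function of $|\zeta|$, and it is at most $3$ only if $|\zeta|\le\tanh(3/2)<0.92$. Consequently,
\begin{equation}
D_n(z)\le3\quad\Longrightarrow\quad D_{n+2}(z)\le(1-\kappa(z)/25)\,D_n(z).\tag{3.5}
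\end{equation}

Cut $\gamma$ into consecutive arcs $\gamma_0,\dots,\gamma_N$ of hyperbolic length $1$, the last one possibly shorter. Let $z_i$ be the initial point of $\gamma_i$, and suppose that $D_n(z_i)\le1$. On $\gamma_i$ we have $D_n\le3$ by Lemma 2.2, and $\kappa\ge\kappa(z_i)/e$ by (3.2). By (3.5), after at most $C/\kappa(z_i)$ further steps the error is at most $1/2$ on all of $\gamma_i$, and in particular at $z_{i+1}$. By (3.2) again,
\[
\frac1{\kappa(z_{i+1})}\le e\int_{\gamma_i}\frac{|dz|}{y\kappa}\qquad(i<N).
\]
Thus $D_n\le1/2$ on $\gamma$ for some $n\le CT(\gamma)$. If $C_0$ is large, then $n\le m/2$. Applying (3.5) to the remaining steps, we get
$D_m\le\frac12(1-\kappa/25)^{m/4-1}\le e^{-m\kappa/100}$. This is (3.3).

Now apply Lemma 2.1 to $\tau_m$ and $\tau$ at $x'+iy'$. At this point (2.8) gives $y'|G_{\tau_m}-G_\tau|\le2t_\tau$, and hence $t_{\tau_m}\le3t_\tau$. The difference $|H_{\tau_m}(x')-H_\tau(x')|$ is therefore at most $|A_{\tau_m}-A_\tau|+5t_\tau$, evaluated at $x'+iy'$. The function $A_{\tau_m}-A_\tau$ changes along $\gamma$ by at most $\frac1\pi\int_\gamma|G_{\tau_m}-G_\tau|\,|dz|$. Bounding this integral by (2.8) and (3.3) gives (3.4).
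\done

\sect{4. Arbitrary measures}

The tails of $\mu$ and $\nu$ enter through
\[
\varepsilon(r)=\int\frac{|u|}{r+|u|}\,(\mu+\nu)(du),\qquad
\Lambda_m=1+\int\min\{m,\log(1+|u|)\}\,(\mu+\nu)(du).
\]
The function $\varepsilon(r)$ decreases, while $r\varepsilon(r)$ increases. Since the integral of $|u|/(r(r+|u|))$ over $1\le r\le e^m$ is at most $\min\{m,\log(1+|u|)\}$, we have
\begin{equation}
\int_1^{e^m}\varepsilon(r)\,\frac{dr}r\le\Lambda_m.\tag{4.1}
\end{equation}
Write $G=G_\rho(z)$, $F=F_\rho(z)$ and $g_j(u)=1/(\omega_j-u)$. By (2.4),
\begin{equation}
\int g_j\,d\mu_j=G,\qquad\int|g_j|^2\,d\mu_j=\frac{|\im G|}{v_j}=|G|^2\,\frac{v_1+v_2-y}{v_j}.\tag{4.2}
\end{equation}

The first lemma improves the inequality $t_\tau\le\kappa$ by a factor which is small when $y/\kappa$ is large.

\head{Lemma 4.1}{\it If $\kappa(z)\le1/2$, then $t_\tau(z)\le32\,\kappa\,\varepsilon(y/\kappa)$.}

\pf Choose $j$ with $v_j=v$. By (4.2), the variance of $g_j$ under $\mu_j$ is $S=|G|^2(v_{\bar j}-y)/v$. Since $\theta\le1/2$, we have $v_1+v_2-y\le4(v_{\bar j}-y)$. Thus
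\[
t_\rho=y|G|^2(v_1+v_2-y)\le4\theta v^2S.
\]
Next,
\[
v\,|g_j(u)-g_j(0)|=\frac{v|u|}{|\omega_j|\,|\omega_j-u|}\le\min\Big\{1,\frac{|u|}v\Big\}\le\frac{2|u|}{v+|u|}.
\]
The bound by $1$ holds because $v|u|$ is twice the area of the triangle with vertices $0,u,\omega_j$. As $S\le\int|g_j-g_j(0)|^2d\mu_j$, we obtain $v^2S\le2\varepsilon(v)$. Hence $t_\rho\le8\theta\varepsilon(v)$.

Now let $\tau=\mu\boxright\nu$. If $\varepsilon(v)>1/2$, then $t_\tau\le\theta\le2\theta\varepsilon(v)$. Otherwise
\[
|\omega_2|^2\int|g_2|^2d\nu\ge\Big(\int\frac v{v+|u|}\,\nu(du)\Big)^2\ge\frac14,
\]
and $t_\tau=yv_2/|\omega_2|^2\le4t_\rho$ by (4.2). In all cases $t_\tau\le32\theta\varepsilon(y/\theta)$. This expression increases with $\theta$, and $\theta\le\kappa$.
\done

\head{Lemma 4.2}{\it If $\varepsilon(R)\le1/30$, then $D_0(iR)\le1/5$, and each of $\tau,\tau_m$ gives mass at most $30\,\varepsilon(R)$ to $\{|u|\ge R\}$.}

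\pf If $|w-iR|\le R/2$, then $|w-u|\ge(R+|u|)/3$ for real $u$. Hence $|wG_{\mu_j}(w)-1|\le3\varepsilon(R)$, and so $|h_j(w)|\le5R\varepsilon(R)\le R/6$. By induction, all points $w_{j,n}(iR)$ lie within $5R\varepsilon(R)$ of $iR$, and so do their limits $\omega_j(iR)$. This gives $D_0(iR)\le1/5$. It also gives $|F_\chi(iR)-iR|\le10R\varepsilon(R)\le R/3$ for $\chi=\tau,\tau_m$. Therefore
\[
\int\frac{u^2}{u^2+R^2}\,\chi(du)=\re\Big(1-\frac{iR}{F_\chi(iR)}\Big)\le15\,\varepsilon(R),
\]
and the integrand is at least $1/2$ for $|u|\ge R$.
\done

\head{Theorem 4.3}{\it There is an absolute constant $C$ such that, for all $\mu,\nu\in{\cal M}$ and $m\ge1$, each of the distances
\begin{gather*}
d_L\big(\mu\vartriangleright(\nu\vdash_m\mu),\ \mu\boxplus\nu\big),\qquad
d_L\big((\mu\vdash_m\nu)\uplus(\nu\vdash_m\mu),\ \mu\boxplus\nu\big),\\
d_L\big(\mu\vdash_m\nu,\ \mu\boxright\nu\big)
\end{gather*}
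is at most $C\Lambda_m/m$.}

\pf Let $B$ be a large absolute constant. The constants $C,c$ in the estimates below do not depend on $B$. Since $d_L\le1$, we may assume that $m\ge B^2\Lambda_m$. Put
\[
t_*=\frac{B\Lambda_m}m\le\frac1B,\qquad\eta=\frac Bm,\qquad R=e^{m/B},\qquad Y=R^2.
\]
Then $1/R\le\eta\le t_*$ and $\log(Y/\eta)\le3m/B$. By (4.1), $\varepsilon(R)\log R\le\Lambda_m$, that is, $\varepsilon(R)\le t_*$. We claim that for every $x\in\R$ there is $x'\in[x,x+2\eta]$ with
\begin{equation}
|H_{\tau_m}(x')-H_\tau(x')|\le Ct_*.\tag{4.3}
\end{equation}
As distribution functions are monotone, this implies $d_L(\tau_m,\tau)\le Ct_*$, which is the assertion.

For $|x|>R$, Lemma 4.2 gives (4.3) with $x'=x$. Let $|x|\le R$ and $z_0=x+iY$. Lemmas 2.2 and 4.2 give $D_0(z_0)\le1/5+2/R\le1$. For $|u|<R$ we have $|\arg(z_0-u)-\pi/2|\le2/R$. Together with the tail bounds of Lemma 4.2, this yields
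\[
|A_{\tau_m}(z_0)-A_\tau(z_0)|\le Ct_*,\qquad\kappa(z_0)\ge t_\tau(z_0)\ge1/2.
\]
We construct a path from $z_0$ to a point where $t_\tau\le t_*$.

{\it Step 1.} Move vertically down from $z_0$ until $t_\tau=t_*$ or $y=\eta$, whichever happens first. On this segment $t_\tau\ge t_*$. At a point where $\kappa\le1/2$, either $y/\kappa\le\sqrt{y/\eta}$, or Lemma 4.1 gives $t_*\le32\kappa\,\varepsilon(\sqrt{y/\eta})$. So on the whole segment
\[
\frac1\kappa\le2+\frac1{\sqrt{\eta y}}+\frac{32}{t_*}\,\varepsilon\big(\sqrt{y/\eta}\,\big).
\]
Integrate against $dy/y$ over $[\eta,Y]$ and use (4.1). The cost of the segment is at most
\[
2+\frac{6m}B+\frac2\eta+\frac{64\Lambda_m}{t_*}\le\frac{74m}B.
\]
The two monotonicity properties of $\varepsilon$ give $\varepsilon(y/\kappa)\le(1+m\kappa)\varepsilon(my)$. Treating the cases $\kappa>1/2$ and $\kappa\le1/2$ separately, we obtain from Lemma 4.1
\[
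t_\tau e^{-c_0m\kappa}\le e^{-c_0m/2}+\frac Cm\,\varepsilon(my).
\]
Since $m\eta\ge1$ and $mY\le e^m$, (4.1) shows that the segment contributes at most $C\Lambda_m/m$ to the integral in (3.4).

{\it Step 2.} If the segment ends at a point where $t_\tau>t_*$, that point is $\zeta_0=x+i\eta$, and we continue sideways. For any $a\in\R$ and $b>0$, the value $|\im G_\tau(a+ib)|$ is the Poisson average of $|\im G_\tau|$ over the line $y=b/8$. In this average, the interval $[a,a+7b/8]$ has weight $1/4$. Hence there is $a'\in[a,a+b]$ with
\[
t_\tau(a'+ib/8)\le\tfrac12\,t_\tau(a+ib).
\]
Repeating this choice, we obtain points $\zeta_1,\zeta_2,\dots$ with $\im\zeta_k=8^{-k}\eta$ and $\re\zeta_k\in[x,x+2\eta]$. The numbers $t_k=t_\tau(\zeta_k)$, $k\ge0$, satisfy $t_{k+1}\le t_k/2$. Stop at the first $N$ with $t_N\le t_*$, and join consecutive points by segments. Then
\[
\sum_{k<N}\frac1{t_k}\le\frac2{t_*}\le\frac{2m}B.
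\]
The segment from $\zeta_k$ to $\zeta_{k+1}$ has hyperbolic length at most $12$. By (2.6), (3.1) and (3.2), we have $\kappa\ge ct_k$ and $t_\tau\le Ct_k$ on it. These segments therefore add at most $Cm/B$ to the cost. Their contribution to the integral in (3.4) is at most
\[
C\sum_{k<N}t_ke^{-cmt_k}\le\frac C{m^2}\sum_{k<N}\frac1{t_k}\le\frac Cm.
\]

The whole path has cost at most $Cm/B$. Fix $B$ so large that this is at most $m/C_0$. Then (3.4) gives (4.3), with $x'$ the real part of the endpoint.
\done

\head{Remark 4.1}By dominated convergence, $\Lambda_m/m\to0$ for all $\mu,\nu$. If both measures have finite logarithmic moments, the theorem gives the rate $O(1/m)$. If both are supported in $[-M,M]$, it gives the bound $C\log(2+M)/m$.

\sect{5. Estimates of the multiplier}

In this section and the next, $\mu$ and $\nu$ have finite fourth moments, and at least one of them has more than two points in its support. We then have
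\[
h_j(w)=-\alpha_j+\int\frac{\sigma_j(du)}{u-w},
\]
where $\alpha_j$ is the mean of $\mu_j$ and $\sigma_j$ is a positive measure whose total mass is the variance of $\mu_j$ [15]. The measure $\sigma_j$ has a finite second moment. This follows from the Hamburger--Nevanlinna theorem [1, Theorem 3.2.1], which relates the moments of a measure to the expansion of its Cauchy transform at infinity. Also, $\sigma_j$ is concentrated at one point only if $\mu_j$ is supported on two points.

Put $J_j(w)=\im h_j(w)/\im w=\int|u-w|^{-2}\sigma_j(du)$, so that $J_j=J_j(\omega_j)$. The number $P=(u-w)(u'-\bar w)$ satisfies $\im P=(u-u')\im w$ and $|P|^{-2}-\re P^{-2}=2(\im P)^2|P|^{-4}$. Integrating, we get
\begin{equation}
J_j(w)^2-|h_j'(w)|^2=2(\im w)^2\iint\frac{(u-u')^2}{|u-w|^4|u'-w|^4}\,\sigma_j(du)\,\sigma_j(du').\tag{5.1}
\end{equation}
The following lemma makes an inequality of [2, Lemma 3.1], stated there on compact subsets of $\C^+$, quantitative on the whole half-plane.

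\head{Lemma 5.1}{\it If the support of $\mu_j$ has more than two points, then
\[
1-\frac{|h_j'(w)|^2}{J_j(w)^2}\ge c\,\min\{\im w,\ \im h_j(w)\}^2\qquad(w\in\C^+).
\]
Consequently, $\kappa\ge cv^2$ whenever $\theta\le1/2$, and $\kappa(z)\ge c\min\{1,y\}^{2/3}$ on $\C^+$.}

\pf Drop the index $j$, and put
\[
r=1+|w|,\qquad I=\int\frac{(1+|u|)^2}{|u-w|^4}\,\sigma(du).
\]
Choose two disjoint compact intervals of positive $\sigma$-measure. Every $u$ is at distance at least $c(1+|u|)$ from one of them, and $|u'-w|\le Cr$ on both. Thus (5.1) gives
\begin{equation}
J(w)^2-|h'(w)|^2\ge c(\im w)^2r^{-4}I.\tag{5.2}
\end{equation}
On $U=\{u:|u-w|\le r/2\}$ we have $1+|u|\ge r/2$. Suppose that $U$ contributes at least half of the integral defining $J(w)$. By the Cauchy--Schwarz inequality,
\[
\frac{J(w)^2}4\le I\int_U\frac{\sigma(du)}{(1+|u|)^2}\le\frac{16I}{r^4}\int(1+|u|)^2\sigma(du),
\]
and (5.2) gives the lower bound $c(\im w)^2$. Otherwise $J(w)\le8\sigma(\R)r^{-2}$. Since always $J(w)^2\le\sigma(\R)I$, (5.2) now gives the lower bound
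$c(\im w)^2r^{-4}\ge c(\im w)^2J(w)^2=c(\im h(w))^2$.

If $\theta\le1/2$, then $\im h_j(\omega_j)=v_{\bar j}-y\ge v/2$. So (3.1) gives $\kappa\ge cv^2$, and therefore $\kappa^3\ge\theta^2\kappa\ge cy^2$. If $\theta>1/2$, then $\kappa>1/2$.
\done

Next we describe the points where $G$ is large. Closely related statements appear in [8] and [4]. Put $q_j=v_j/\im F$. Then
\begin{equation}
q_1+q_2=1+\frac y{\im F},\qquad J_j=\frac1{q_j}-1,\qquad\int|g_j|^2d\mu_j=\frac{|G|^2}{q_j}.\tag{5.3}
\end{equation}

\head{Lemma 5.2}{\it Every sequence of points of $\C^+$ along which $|G|\to\infty$ has a subsequence along which, for $j=1,2$,
\[
\omega_j\to a_j\in\R,\qquad(\omega_j-a_j)G\to p_j:=\mu_j(\{a_j\}),\qquad q_j\to q_j^*\in(0,p_j].
\]
Moreover, $p_1+p_2\ge1$.}

\pf Since $|G|\le1/v_j$, we may assume that $\omega_j\to a_j\in\R\cup\{\infty\}$ and $q_j\to q_j^*$. Put $p_j=0$ if $a_j=\infty$. Outside any neighbourhood $U$ of $a_j$ in $\R\cup\{\infty\}$, the functions $g_j$ are eventually uniformly bounded. The Cauchy--Schwarz inequality and (5.3) give
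\[
|G|\le|G|\sqrt{\mu_j(U)/q_j}+O(1).
\]
Letting $U$ shrink, we find that $q_j^*\le p_j<1$. On the other hand, $q_1^*+q_2^*\ge1$. Hence both $q_j^*$ are positive, both $a_j$ are finite, and $p_1+p_2\ge1$. The same estimate, with $U\setminus\{a_j\}$ in place of $U$, now shows that $G=p_j/(\omega_j-a_j)+o(|G|)$.
\done

The set of sums $a+b$ with $\mu(\{a\})+\nu(\{b\})>1$ is finite, because neither measure is a point mass. Let $\ell(x)$ be the distance from $x$ to this set, with $\ell(x)=1$ if the set is empty.

\head{Proposition 5.3}{\it Suppose that $\mu(\{a\})+\nu(\{b\})\ne1$ for all $a,b$. There are constants $c,C$ such that at every $z\in\C^+$ either $\kappa\ge c$, or
\begin{equation}
\kappa\ge c\,(y/s)^{2/3}\quad\text{and}\quad t_\rho\le C\,(y/s)\sqrt\kappa\tag{5.4}
\end{equation}
for some positive $s\in\{1,\ell(x)\}$.}

\pf Since $\kappa\ge y/v$, (5.4) follows from
\begin{equation}
|\im G|\le Cv/s^2,\qquad\kappa\ge cv^2/s^2.\tag{5.5}
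\end{equation}
Arguing by contradiction, it is enough to show that every sequence of points with $\kappa\to0$ has a subsequence on which (5.5) holds with fixed constants. Along such a sequence $\theta\to0$.

We first prove that, at every point of $\C^+$,
\begin{equation}
|\im G|\le Cv\max\{1,|G|^2\}.\tag{5.6}
\end{equation}
Choose $j$ with $v_j=\max\{v_1,v_2\}$. Then $J_j\le v/v_j<1$, so $|h_j(\omega_j)+\alpha_j|^2\le\sigma_j(\R)J_j\le C$. It follows that $|\omega_j|\le|F|+C$, and hence
\[
J_j\ge c(1+|\omega_j|)^{-2}\ge c\min\{1,|G|^2\}.
\]
Now (5.6) follows from $|\im G|=|G|^2\im F\le2|G|^2v_j\le2|G|^2v/J_j$.

If $G$ is bounded along a subsequence, then (5.6) and Lemma 5.1 give (5.5) with $s=1$. Otherwise pass to the subsequence provided by Lemma 5.2. Our hypothesis forces $p_1+p_2>1$. By (2.4),
\[
z-a_1-a_2=(\omega_1-a_1)+(\omega_2-a_2)-F=(p_1+p_2-1+o(1))\,F.
\]
Here $F\to0$ and $y\le\theta\im F=o(|F|)$. Thus eventually $s:=\ell(x)=|x-a_1-a_2|$, and this number is comparable to $|F|$ and to both $|\omega_j-a_j|$. The first inequality in (5.5) now follows from (5.6).

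By (5.3), $q_1^*+q_2^*=1<p_1+p_2$. Choose $j$ with $q_j^*<p_j$. Then $J_j$ has a finite limit, which is greater than $1/p_j-1$. On the other hand, $F_{\mu_j}(a_j+ib)/(ib)\to1/p_j$ as $b\downarrow0$. Taking real parts and using monotone convergence, we get
\[
\int(u-a_j)^{-2}\sigma_j(du)=1/p_j-1.
\]
Let $r=|\omega_j-a_j|$. For $|u-a_j|>2r$ we have $|u-\omega_j|\ge|u-a_j|/2$. By dominated convergence, the contribution of these $u$ to $J_j$ tends to $1/p_j-1$. The remaining $u$ must therefore contribute at least some $c>0$. Since they satisfy $|u-\omega_j|\le3r$,
\[
\int_{|u-a_j|\le2r}|u-\omega_j|^{-4}\sigma_j(du)\ge c\,r^{-2}.
\]
The measure $\sigma_j$ is nonzero and has no atom at $a_j$, so it charges a compact set which does not contain $a_j$. Restrict $u'$ in (5.1) to this set, and $u$ to $|u-a_j|\le2r$. We obtain $J_j^2-|h_j'(\omega_j)|^2\ge cv_j^2/r^2$. As $J_j$ is bounded, (3.1) gives the second inequality in (5.5).
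\done

\sect{6. Measures with finite fourth moments}

Combining Section 5 with Proposition 3.1, we obtain the faster rates.

\head{Theorem 6.1}{\it Let $\mu,\nu\in{\cal M}$ have finite fourth moments, and let at least one of them have more than two points in its support. There is $C=C(\mu,\nu)$ such that, for $m\ge2$,

(i) $d_L(\rho_m,\mu\boxplus\nu)\le C(\log m/m)^{3/2}$;

(ii) $d_L(\rho_m,\mu\boxplus\nu)\le Cm^{-2}$, if $\mu(\{a\})+\nu(\{b\})\ne1$ for all $a,b\in\R$;

(iii) $d_K(\rho_m,\mu\boxplus\nu)\le Cm^{-2}$, if $\mu(\{a\})+\nu(\{b\})<1$ for all $a,b\in\R$.}

\pf We may assume that $m$ is large. Since $|h_j(w)|\le|\alpha_j|+\sigma_j(\R)/\im w$, there is a fixed $Y\ge1$ such that $D_0(x+iY)\le1$ for all $x$. By Lemma 5.1, the vertical segment from $x+iY$ down to $x+iy$ has cost at most $Cy^{-2/3}$. Hence (3.3) gives
\begin{equation}
D_m(z)\le\exp(-cmy^{2/3})\qquad(x\in\R,\ \ Cm^{-3/2}\le y\le Y).\tag{6.1}
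\end{equation}

(i) Let $\eta=B(\log m/m)^{3/2}$, with $B$ so large that (6.1) gives $D_m\le m^{-2}$ on the line $y=\eta$. Let $\Gamma$ be the centred Gaussian measure of variance $\eta^2/\log m$, and let $f$ be the convolution of $\Gamma$ with the indicator function of a bounded interval. Then $f$ is entire, it decays rapidly in horizontal strips, and $|f(u+i\eta)|\le\sqrt m$ for real $u$. Cauchy's formula gives
\[
\int f\,d\chi=-\frac1\pi\im\int_\R f(u+i\eta)\,G_\chi(u+i\eta)\,du\qquad(\chi\in{\cal M}).
\]
By (2.8),
\[
\Big|\int f\,d\rho_m-\int f\,d\rho\Big|\le\frac{2m^{-3/2}}\pi\int_\R|\im G_\rho(u+i\eta)|\,du=2m^{-3/2}.
\]
Thus $d_K(\rho_m*\Gamma,\rho*\Gamma)\le2m^{-3/2}$. Since $\Gamma(\{|u|>2\eta\})\le2m^{-2}\le2\eta$, convolution with $\Gamma$ moves any measure by at most $2\eta$ in the L\'evy distance. Therefore $d_L(\rho_m,\rho)\le4\eta+2m^{-3/2}$.

(ii) Put $t_*=Bm^{-2}$ with a large constant $B\ge\pi$, and fix $x\in\R$. The integral of $t_\rho$ over the line $y=m^{-4}$ equals $\pi m^{-4}$. So there is $x'\in[x,x+m^{-2}]$ with $t_\rho(x'+im^{-4})\le t_*$. Let $\gamma$ go vertically down from $z_0=x'+iY$ to the first point at which $t_\rho\le t_*$. It ends at height at least $m^{-4}$. Unless $\gamma$ is a single point, $t_\rho\ge t_*$ on $\gamma$. By (2.2), (2.8) and (6.1),
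\[
|A_{\rho_m}(z_0)-A_\rho(z_0)|\le2e^{-cm}.
\]
We also have $\kappa(z_0)\ge c$ by Lemma 5.1.

Apply Proposition 5.3 along $\gamma$. The points with $\kappa\ge c$ contribute at most $C\log m$ to the cost, and at most $Ce^{-cm}\log m$ to the integral in (3.4). At any other point put $r=y/s$, where $s$ is $1$ or $\ell(x')$. Then (5.4) gives
\[
\frac1\kappa\le C\min\{r^{-2/3},\ r^2t_*^{-2}\}
\]
and
\[
t_\rho e^{-c_0m\kappa}\le Cr\sqrt\kappa\,e^{-c_0m\kappa}\le Cm^{-1/2}\,r\exp(-cmr^{2/3}).
\]
Integrate these bounds against $dr/r=dy/y$ over $(0,\infty)$, once for each value of $s$. The results are $Ct_*^{-1/2}=Cm/\sqrt B$ and $Cm^{-2}$, respectively, with $C$ independent of $B$. For large $B$ and $m$ we therefore have $C_0T(\gamma)\le m$. Now (3.4) gives $|H_{\rho_m}(x')-H_\rho(x')|\le Ct_*$. Since $x'\in[x,x+m^{-2}]$ and $x$ was arbitrary, (ii) follows.

(iii) By Lemma 5.2, $G_\rho$ is bounded on $\C^+$. Hence $\rho$ has a bounded density, and (iii) follows from (ii).
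\done

\head{Remark 6.1}Inequality (6.1) is also a statement about the iteration of [5]. At height $y\le1$, it computes the subordination functions to hyperbolic accuracy $\delta\le1/2$ in $O(y^{-2/3}\log(1/\delta))$ steps, uniformly in $x$.

\sect{7. Optimality of the rates}

All statements in this section hold for both approximants in (1.2).

\head{Example 7.1}Let $\mu$ and $\nu$ each be supported on two points. Then $h_1,h_2$ are M\"obius maps, so $w_{j,n}$ is a rational function of degree at most $n+1$. By (2.5), $\rho_m$ is supported on at most $2m+4$ points. On the other hand, $\rho$ dominates a nonzero measure $\rho'$ with bounded density.

Suppose that $d_L(\rho_m,\rho)<\eta$. The points at distance more than $\eta$ from the support of $\rho_m$ form at most $2m+5$ intervals, each of $\rho$-measure at most $2\eta$ by (2.1). The rest of the line has Lebesgue measure at most $2\eta(2m+4)$. Hence $\rho'(\R)\le Cm\eta$. Together with Theorem 4.3, this gives
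\[
c/m\le d_L(\rho_m,\rho)\le C/m\qquad(m\ge1),
\]
with constants depending on $\mu,\nu$.

\medskip
The logarithm in Theorem 4.3 is also necessary.

\head{Proposition 7.1}{\it For $M\ge1$ and $m\ge1$, the supremum of $d_L(\rho_m,\mu\boxplus\nu)$ over all $\mu,\nu$ supported in $[-M,M]$ lies between two positive absolute multiples of $\min\{1,\log(2+M)/m\}$.}

\pf The upper bound is contained in Theorem 4.3. Put
\[
\alpha=\min\Big\{\frac12,\frac{\log M}{12m}\Big\}.
\]
If $\alpha<12/m$, the lower bound follows from Example 7.1 with $\mu=\nu=\frac12(\delta_{-1}+\delta_1)$. So let $\alpha\ge12/m$, and take
\[
p=\frac{1+\alpha}2,\qquad\mu=(1-p)\delta_0+p\delta_1,\qquad\nu=(1-p)\delta_0+p\delta_{-1}.
\]
Then $\rho(\{0\})=\alpha$, $h_1(w)=pw/(1-p-w)$ and $h_2(w)=pw/(1-p+w)$. Put
\[
Q=\frac p{1-p}\le e^{3\alpha},\qquad y=\frac{Q^{-m-1}}{15(m+2)}.
\]
At $z=iy$ we have $w_{2,n}=-\overline{w_{1,n}}$. In terms of $\zeta_n=w_{1,n}/(1-w_{1,n})$, the recursion reads
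\[
\zeta_0=\Psi(0),\qquad\zeta_{n+1}=\Psi(-Q\overline{\zeta_n}),\qquad
\Psi(\zeta)=\zeta+\frac{iy(1+\zeta)^2}{1-iy(1+\zeta)}.
\]
For $|\zeta|\le1/10$ we have $|\Psi(\zeta)-\zeta-iy|\le y/2$. By induction,
\[
|\zeta_n|\le\tfrac32(n+1)Q^ny\le\tfrac1{10},\qquad\im\zeta_n\ge\tfrac12(n+1)y\qquad(n\le m+1).
\]
Therefore $\im F_{\rho_m}(iy)\ge\im w_{1,m+1}=\im\zeta_{m+1}/|1+\zeta_{m+1}|^2\ge my/3$. By (2.3),
\[
\rho_m([-y,y])\le6/m\le\alpha/2.
\]
Now dilate $\mu$ and $\nu$ by $M$, which dilates $\rho$ and $\rho_m$ in the same way. By (2.1), the L\'evy distance between the dilated measures is at least $\min\{My,\alpha/4\}$. Since $Q^{m+1}\le e^{6m\alpha}\le\sqrt M$, we have $My\ge\sqrt M/(45m)\ge c\alpha$.
\done

\head{Proposition 7.2}{\it Let $(r_m)$ be any positive sequence tending to zero. The pairs $(\mu,\nu)$ such that $d_L(\rho_m,\mu\boxplus\nu)>r_m$ for infinitely many $m$ form a dense $G_\delta$ subset of ${\cal M}\times{\cal M}$.}

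\pf Both $\rho$ and $\rho_m$ depend weakly continuously on $(\mu,\nu)$. For $\rho_m$ this follows from (2.5), since weak convergence in ${\cal M}$ is equivalent to locally uniform convergence of the $F$-transforms. Hence the set of pairs with $d_L(\rho_m,\rho)>r_m$ for some $m\ge N$ is open. By Baire's theorem, it is enough to show that this set is dense.

Given $\mu,\nu$ and a small $p>0$, consider the nearby measures
\[
\mu^M=(1-2p)\mu+2p\,\delta_M,\qquad\nu^M=(1-p)\nu+p\,\delta_M.
\]
After dilation by $1/M$, they converge as $M\to\infty$ to $\mu^*=(1-2p)\delta_0+2p\delta_1$ and $\nu^*=(1-p)\delta_0+p\delta_1$. For this limiting pair, $\rho^*(\{1\})=p$. Its transforms satisfy $h_j(0)=0$ and $h_j(1)=-1$, so $w_{j,n}(1)$ equals $1$ for even $n$ and $0$ for odd $n$.

For the boolean approximant, (2.5) gives $F_{\rho^*_m}(1)=\pm1$, so there is no atom at $1$. For the monotone one, the atom at $1$ has mass $1/F_{\rho^*_m}'(1)\le1/w_{1,m+1}'(1)$. For odd $n$,
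\[
w_{1,n+2}'(1)\ge h_2'(1)h_1'(0)\,w_{1,n}'(1)=\frac{2(1-p)}{1-2p}\,w_{1,n}'(1)\ge2w_{1,n}'(1).
\]
In both cases $\rho_m^*(\{1\})\to0$ along even $m$.

We can thus fix $m\ge N$ and $b>0$ such that $r_m<p/5$ and $\rho_m^*([1-2b,1+2b])<p/2$. For large $M$, the $m$-th approximant of $(\mu^M,\nu^M)$ gives mass less than $p/2$ to $[M(1-2b),M(1+2b)]$, whereas $\mu^M\boxplus\nu^M$ gives mass greater than $9p/10$ to $[M(1-b),M(1+b)]$. Once $Mb\ge1$, (2.1) shows that their L\'evy distance is at least $p/5$.
\done

The last two examples concern Theorem 6.1.

\head{Example 7.2}For $1/2\le q\le1$, let $\mu=\nu$ be the symmetric measure with mass $1/(1+q)$ at $0$ and the remaining mass at $\pm\sqrt{1+q}$. Then $h_j(w)=qw/(1-w^2)$ and $\sigma_j=\frac q2(\delta_{-1}+\delta_1)$. We have $w_{j,n}(0)=0$ and $w_{j,n}'(0)=1+q+\dots+q^n$. By (2.5),
\begin{equation}
\rho_m(\{0\})=\frac1{1+q\,w_{1,k}'(0)+q\,w_{2,m}'(0)}.\tag{7.1}
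\end{equation}

Let $q=1$. Then $\rho_m(\{0\})\ge1/(2m+4)$. By symmetry $\omega_j(iy)=iv$, and (2.4) gives $y=v^3/(1+v^2)\le v^3$. Hence $\rho([-y,y])\le2y/v\le2y^{2/3}$, and (2.1) yields
\[
d_L(\rho_m,\rho)\ge c\,m^{-3/2}.
\]
So the exponent in Theorem 6.1(i) is optimal.

The proof of Theorem 6.1(i) gives a constant independent of $q\in[1/2,1]$. In this uniform bound the logarithm is needed as well. Take $q=1-\alpha$ with $\alpha=\log m/(4m)$. Then $\rho(\{0\})=\alpha/(1+q)$, and (7.1) gives
\[
\rho_m(\{0\})-\rho(\{0\})\ge\alpha q^{m+2}/4\ge cm^{-5/4}.
\]
For complex $z$ with $|z|<\frac38\alpha^{3/2}$, the map $w\mapsto z+h_j(w)$ preserves the disc $|w|\le\sqrt\alpha/2$. By Vitali's theorem, $\omega_j$ extends holomorphically to these $z$, with real values on the real axis. Thus $F_\rho$ is real and strictly increasing on $(-\frac38\alpha^{3/2},\frac38\alpha^{3/2})$, and $\rho$ has no mass in this interval except at $0$. By (2.1), for large $m$,
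\[
d_L(\rho_m,\rho)\ge\tfrac38\alpha^{3/2}=\tfrac3{64}(\log m/m)^{3/2}.
\]

\head{Example 7.3}Let $\mu=\frac12(\delta_{-1}+\delta_1)$, and let $\nu$ be uniform on $\{0,\pm\sqrt{3/2}\}$. Theorem 6.1(iii) applies, and $\rho$ has a bounded density. Here $h_1(w)=-1/w$ and $h_2(w)=w/(\frac12-w^2)$. For $0<y\le1$, write $w_{1,n}(iy)=ir_n$ and $w_{2,n}(iy)=i/s_n$. Then
\[
s_{n+1}=\frac{r_n}{1+yr_n},\qquad r_{n+1}=y+\frac{s_n}{1+s_n^2/2},\qquad r_0=y,\quad r_1\le3y.
\]
It follows that $s_{n+1}\le r_n$ and $r_{n+2}\le r_n+y$. So $r_n\le(n+3)y$, and by (2.5),
\[
|G_{\rho_m}(iy)|\le s_{k+1}\le(m+4)y.
\]
The limits $r,s$ of the two sequences satisfy $r-s=yrs$ and $y\le yrs+s^3/2$. If $s\le1/2$, then $r=s/(1-ys)\le1$, and therefore $s^3\ge y$. Hence always $s\ge y^{1/3}/2$. As $r-y\le1$, we get
\[
|G_\rho(iy)|=(1/s+r-y)^{-1}\ge y^{1/3}/3.
\]
For $y=(6(m+4))^{-3/2}$, the two Cauchy transforms thus differ at $iy$ by at least $y^{1/3}/6$. Integration by parts bounds the same difference by $\pi d_K(\rho_m,\rho)/y$. So $d_K(\rho_m,\rho)\ge y^{4/3}/(6\pi)$. Since $\rho$ has a bounded density, both $d_K(\rho_m,\rho)$ and $d_L(\rho_m,\rho)$ are exactly of order $m^{-2}$.

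\head{Remark 7.1}Two refinements of Theorem 6.1 are left open. Proposition 7.2 shows that some condition on the tails is needed, but we have not proved that four is the least order of moments which suffices. Also, the logarithm in (i) is shown to be necessary only for a bound which is uniform over the family of Example 7.2. For a single fixed pair, our lower bound is $cm^{-3/2}$.

\sect{Bibliography}
\noindent
[1] N.I. Akhiezer, {\it The Classical Moment Problem}, Oliver and Boyd, 1965.\\[3pt]
[2] Z. Bao, L. Erd\H{o}s, K. Schnelli, Local stability of the free additive convolution, {\it J. Funct. Anal.} {\bf 271} (2016), 672--719.\\[3pt]
[3] S.T. Belinschi, The Lebesgue decomposition of the free additive convolution of two probability distributions, {\it Probab. Theory Related Fields} {\bf 142} (2008), 125--150.\\[3pt]
[4] S.T. Belinschi, $L^\infty$-boundedness of density for free additive convolutions, {\it Rev. Roumaine Math. Pures Appl.} {\bf 59} (2014), 173--184.\\[3pt]
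[5] S.T. Belinschi, H. Bercovici, A new approach to subordination results in free probability, {\it J. Anal. Math.} {\bf 101} (2007), 357--365.\\[3pt]
[6] S.T. Belinschi, T. Mai, R. Speicher, Analytic subordination theory of operator-valued free additive convolution and the solution of a general random matrix problem, {\it J. Reine Angew. Math.} {\bf 732} (2017), 21--53.\\[3pt]
[7] H. Bercovici, D. Voiculescu, Free convolution of measures with unbounded support, {\it Indiana Univ. Math. J.} {\bf 42} (1993), 733--773.\\[3pt]
[8] H. Bercovici, D. Voiculescu, Regularity questions for free convolution, {\it Oper. Theory Adv. Appl.} {\bf 104} (1998), 37--47.\\[3pt]
[9] Ph. Biane, Processes with free increments, {\it Math. Z.} {\bf 227} (1998), 143--174.\\[3pt]
[10] G.P. Chistyakov, F. G\"otze, The arithmetic of distributions in free probability theory, {\it Cent. Eur. J. Math.} {\bf 9} (2011), 997--1050.\\[3pt]
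[11] E. Davis, D. Jekel, Z. Wang, Tree convolution for probability distributions with unbounded support, arXiv:2102.01214.\\[3pt]
[12] D. Jekel, W. Liu, An operad of non-commutative independences defined by trees, {\it Dissertationes Math.} {\bf 553} (2020), arXiv:1901.09158.\\[3pt]
[13] W. Kong, G. Valiant, Spectrum estimation from samples, {\it Ann. Statist.} {\bf 45} (2017), 2218--2247.\\[3pt]
[14] R. Lenczewski, Decompositions of the free additive convolution, {\it J. Funct. Anal.} {\bf 246} (2007), 330--365. Statement numbers refer to the arXiv version of August 2006.\\[3pt]
[15] H. Maassen, Addition of freely independent random variables, {\it J. Funct. Anal.} {\bf 106} (1992), 409--438.\\[3pt]
[16] \AA. Pleijel, On a theorem by P. Malliavin, {\it Israel J. Math.} {\bf 1} (1963), 166--168.\\[3pt]
[17] D. Voiculescu, Addition of certain non-commuting random variables, {\it J. Funct. Anal.} {\bf 66} (1986), 323--346.\\[3pt]
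[18] D. Voiculescu, The analogues of entropy and of Fisher's information measure in free probability theory, I, {\it Commun. Math. Phys.} {\bf 155} (1993), 71--92.
\end{document}
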